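\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{libertine}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{float}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SC}{\mathrm{SC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NEM}{{\normalfont\textsc{Node-Edge-Median}}}

\title{\bf Discrete Truthful Heterogeneous Two-Facility Location:\\ One Rule for the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of placing two different facilities at distinct nodes of a line graph, when agents at known nodes privately approve one or both of them and pay the sum of their distances from those they approve. Kanellopoulos and Voudouris recently proved that, for any $n\ge4$ agents, a deterministic strategyproof mechanism can approximate the social cost within a factor of $4/3$. Their proof designs and analyzes four mechanisms, for $n=4$, $n=5$, $n=6$ and $n\ge7$. We give a short proof with a single rule: put the first facility at a median node of its supporters, find a median edge of the supporters of the second, and put the second facility at the endpoint of that edge farther from the first. The social cost of this rule never exceeds the optimum by more than one.
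\end{abstract}

\section{Introduction}
\label{sec:intro}
When the sites of public facilities depend on what their users report, the users may have reason to lie. A mechanism is \emph{strategyproof} if lying never helps. Following \citet{PT13}, one measures the price of this property by the \emph{approximation ratio}, the largest factor by which the social cost of the mechanism can exceed the optimum.

We consider the \emph{discrete heterogeneous} problem of \citet{SV16}. Agents sit at known, distinct nodes of a line, and each reports which of two facilities she wants to use. If the facilities could share a node, placing each at a median of its supporters would be both optimal and strategyproof. They cannot, and the difficulty is to keep them apart without letting an agent profit by using one facility to displace the other. For non-empty approval sets, \citet{KVZ23} showed that deterministic strategyproof mechanisms cannot guarantee a ratio below $4/3$, already with three agents, and that $4/3$ is attainable in that case. \citet[Theorem~3.1]{KV26} then attained $4/3$ for all $n\ge4$. We give a simpler proof of this last theorem; Table~\ref{tab:results} compares the two constructions.

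\subsection{Our Contribution}
\label{sec:intro:contribution}

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
Basic rule & Additive loss & Extra mechanisms & Final ratio \\
\midrule
\textsc{Parity-Median} & at most $2$ & for $n=4$, $n=5$, $n=6$ & $4/3$ \\
\NEM{} & at most $1$ & none & $4/3$ \\
\bottomrule
\end{tabular}
\caption{The construction of \citet{KV26} (first row) and ours (second row), for $n\ge4$ agents on the line.}
\label{tab:results}
\end{table}

The \textsc{Parity-Median} mechanism of \citet{KV26} reserves the odd nodes for one facility and the even nodes for the other. Each facility can lose one unit of cost to this restriction, which is too much when the optimum is below $6$. Most of their proof is therefore spent on three further mechanisms for four, five and six agents, each with its own case analysis of deviations and of approval profiles.

Our mechanism, \NEM{}, gives all the \emph{nodes} to the first facility and all the \emph{edges} to the second. Each takes a median in its domain, and the second then moves to the endpoint of its edge that is farther from the first. An agent can now influence the second facility by approving the first. However, this pulls the first facility towards her, so it can only push the second away from her, and by no more than the first has gained. Hence the rule is strategyproof. Only the second facility can lose a unit, which gives the ratio $4/3$ as soon as the optimum is at least $3$. The only smaller value possible for $n\ge4$ is $2$, and there the tie-breaking makes the rule optimal.

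\subsection{Related Work}
\label{sec:intro:related}
The closest work is that of \citet{KV26}. We keep two of their ideas: using medians restricted to a fixed domain, and comparing an additive loss with the bound $\OPT\ge n-2$. Our Lemma~\ref{lem:monotone} sharpens their monotonicity lemma for the two domains we use. The new ingredients are the domain of edges and the choice of the farther endpoint. Their paper also proves bounds of $3/2$ and $2$ for general connected graphs; these are separate results that we do not revisit.

Moving a facility by one node to resolve a collision already occurs in the $(n-1)$-approximate \textsc{TwoExtremes} mechanism of \citet{SV16}. Giving one facility its exact median and adjusting only the other occurs in the $17/4$-approximate mechanism of \citet{KVZ23}, which sends the second facility to an empty node when there is one. Our fixed tie-breaking point is in the spirit of the phantom voters of \citet{Moulin80}. The proof below does not rely on any result from these papers.

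\section{Model and Preliminaries}
\label{sec:model}
The line has nodes $V=\{1,\ldots,m\}$. We identify each edge with its midpoint, so the set of edges is $E=\{\frac32,\frac52,\ldots,m-\frac12\}$ and the endpoints of $e\in E$ are $e\pm\frac12$. The agents $N=\{1,\ldots,n\}$, where $n\ge4$, occupy publicly known nodes $x_1<\cdots<x_n$. Agent $i$ has a private non-empty \emph{approval set} $A_i\subseteq\{1,2\}$. The \emph{supporters} of facility $F_k$ are $N_k=\{i:k\in A_i\}$, and $n_k=|N_k|$; thus $N_1\cup N_2=N$.

An \emph{outcome} places $F_1$ and $F_2$ at nodes $z_1\ne z_2$, and costs agent $i$ the amount $\sum_{k\in A_i}|x_i-z_k|$. For $S\subseteq N$ and real $y\in[1,m]$, let
\[
  f_S(y)=\sum_{i\in S}|x_i-y|
  \qquad\text{and}\qquad
  f^*_S=\min_{y\in[1,m]}f_S(y).
\]
The \emph{social cost} is $\SC(z_1,z_2)=f_{N_1}(z_1)+f_{N_2}(z_2)$, and $\OPT$ is its minimum over all outcomes. A deterministic \emph{mechanism} maps the reported approval sets to an outcome. It is \emph{strategyproof} if, whatever the others report, a truthful report minimizes each agent's true cost.

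We first recall the standard description of the minimizers of $f_S$.

\begin{lemma}
\label{lem:median}
If $|S|$ is even, the minimizers of $f_S$ form an interval whose ends are two distinct nodes. If $|S|$ is odd and the median agent of $S$ is at node $c$, then $f_S(y)\ge f_S(c)+|y-c|$ for all $y$, with equality when $|y-c|\le1$.
\end{lemma}

\begin{proof}
Pair the leftmost agent of $S$ with the rightmost, and continue inwards. The total distance of a pair from $y$ is smallest exactly when $y$ is in the interval spanned by the pair, and these intervals are nested. For even $|S|$, the minimizers form the innermost interval, or $[1,m]$ if $S=\varnothing$. For odd $|S|$, every interval contains $[c-1,c+1]$, and the unpaired agent contributes $|y-c|$.
\end{proof}

In particular, $f^*_S$ is attained at a node. A node holds at most one agent, so $f^*_S\ge|S|-1$, and
\begin{equation}
\label{eq:opt}
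  \OPT\;\ge\; f^*_{N_1}+f^*_{N_2}\;\ge\;(n_1-1)+(n_2-1)\;\ge\; n-2.
\end{equation}

\section{Line Graph: The $4/3$ Bound with One Mechanism}
\label{sec:line}
This section proves the theorem of \citet{KV26}, together with an additive guarantee.

\begin{theorem}
\label{thm:main}
On every line graph with $n\ge4$ agents, the deterministic mechanism \NEM{} is strategyproof, and its social cost is at most $\min\{\frac43\cdot\OPT,\ \OPT+1\}$.
\end{theorem}

\noindent
We define the mechanism in Section~\ref{sec:line:mechanism}, prove strategyproofness in Section~\ref{sec:line:sp}, and bound the social cost in Section~\ref{sec:line:ratio}.

\subsection{The \textsc{Node-Edge-Median} Mechanism}
\label{sec:line:mechanism}
Fix the point $t=x_2+\frac13$, which does not depend on the reports. It satisfies $x_2<t<x_3$, and no two nodes, and no two edges, are equally far from it. For $D\in\{V,E\}$ and any $S\subseteq N$, possibly empty, let $g_D(S)$ be the point of $D$ that minimizes $f_S$, with ties broken in favor of the point closest to $t$. We call $g_V(S)$ the \emph{median node} and $g_E(S)$ the \emph{median edge} of $S$. The mechanism is Algorithm~\ref{alg:nem}.

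\begin{algorithm}[H]
\caption{\NEM{}}
\label{alg:nem}
\begin{algorithmic}[1]
\Require The reported sets of supporters $N_1,N_2$
\Ensure An outcome $(z_1,z_2)$
\State $z_1\gets g_V(N_1)$
\State $z_2\gets$ the endpoint of the edge $g_E(N_2)$ that is farther from $z_1$
\State \Return $(z_1,z_2)$
\end{algorithmic}
\end{algorithm}

The distances of a node from the two endpoints of an edge differ by one, so $z_2$ is well-defined and different from $z_1$. The next lemma says that a new supporter pulls the median node or edge towards herself, and never past herself.

\begin{lemma}
\label{lem:monotone}
For $D\in\{V,E\}$ and $i\notin S$, the point $g_D(S\cup\{i\})$ lies in the closed interval between $g_D(S)$ and $x_i$.
\end{lemma}

\begin{proof}
Let $a=g_D(S)$ and $b=g_D(S\cup\{i\})$. Suppose that $a<b$; the case $a>b$ is symmetric, and $a=b$ is trivial. Say that a point \emph{beats} another for $S$ if it has a smaller value of $f_S$, or has the same value and is closer to $t$. Then $a$ beats $b$ for $S$. Since $a\le b-1<b$, and both $f_S$ and the distance from $t$ are convex, $b-1$ also beats $b$ for $S$. But $b$ beats $b-1$ for $S\cup\{i\}$, so agent $i$ must be strictly closer to $b$ than to $b-1$, that is, $x_i>b-\frac12$. As $x_i$ and $b$ are multiples of $\frac12$, we get $x_i\ge b$.
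\end{proof}

\subsection{Strategyproofness}
\label{sec:line:sp}
We now use Lemma~\ref{lem:monotone} to rule out all misreports.

\begin{lemma}
\label{lem:sp}
No agent can lower her cost under \NEM{} by misreporting.
\end{lemma}

\begin{proof}
Fix an agent $i$ and the reports of the others. Let $v^+$ and $v^-$ be the median node chosen for $F_1$ when $i$ does and does not report approving $F_1$, respectively. Define the median edges $e^+$ and $e^-$ for $F_2$ in the same way. By Lemma~\ref{lem:monotone}, $v^+$ lies between $x_i$ and $v^-$, and $e^+$ lies between $x_i$ and $e^-$.

When the mechanism chooses node $v$ and edge $e$, the distance of $i$ from $F_2$ is
\[
  \delta(v,e)=
  \begin{cases}
    |x_i-e|-\frac12, & \text{if $e$ lies between $x_i$ and $v$};\\[2pt]
    |x_i-e|+\frac12, & \text{otherwise}.
  \end{cases}
\]
For every node $v$ and every edge $e$, this gives
\begin{gather}
  \delta(v,e^+)\le\delta(v,e^-), \label{eq:edge}\\
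  \delta(v^-,e)\le\delta(v^+,e)\le\delta(v^-,e)+1. \label{eq:node}
\end{gather}
Indeed, if $e^+\ne e^-$, then $|x_i-e^+|\le|x_i-e^-|-1$, which yields~\eqref{eq:edge}. For~\eqref{eq:node}, an edge between $x_i$ and $v^+$ is also between $x_i$ and $v^-$, and the two values in the formula for $\delta$ differ by one. Now consider the true approval set of $i$.
\begin{itemize}
\item $A_i=\{1\}$. Her cost is $|x_i-v|$, which is minimized by the truthful choice $v=v^+$.

\item $A_i=\{2\}$. Her cost is $\delta(v,e)$, which by~\eqref{eq:edge} and~\eqref{eq:node} is minimized by the truthful choice $(v^-,e^+)$.

\item $A_i=\{1,2\}$. Her cost is $|x_i-v|+\delta(v,e)$. By~\eqref{eq:edge}, $e^+$ is best for either $v$. If $v^+\ne v^-$, replacing $v^-$ by $v^+$ lowers the first term by at least one and, by~\eqref{eq:node}, raises the second by at most one. So the truthful choice $(v^+,e^+)$ is best. \qedhere
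\end{itemize}
\end{proof}

\subsection{The Approximation Ratio}
\label{sec:line:ratio}
It remains to bound the social cost. We begin with the additive loss.

\begin{lemma}
\label{lem:additive}
The outcome of \NEM{} satisfies $\SC(z_1,z_2)\le\OPT+1$. It is optimal if $n_2$ is even, and also if $n_2$ is odd and $t$ lies between $z_1$ and the median agent of $N_2$.
\end{lemma}

\begin{proof}
We have $f_{N_1}(z_1)=f^*_{N_1}$, so by~\eqref{eq:opt} the loss $\SC(z_1,z_2)-\OPT$ is at most $f_{N_2}(z_2)-f^*_{N_2}$. Let $e=g_E(N_2)$, and apply Lemma~\ref{lem:median} to $N_2$.

If $n_2$ is even, the interval of minimizers of $f_{N_2}$ contains an edge. It therefore contains $e$ and both endpoints of $e$, and there is no loss.

If $n_2$ is odd, let $c$ be the node of the median agent. The edges minimizing $f_{N_2}$ are those incident to $c$, so $|z_2-c|\le1$ and the loss is at most $|z_2-c|$. By the tie-breaking, $e$ leaves $c$ in the direction of $t$. If $t$ lies between $c$ and $z_1$, this is also the direction of $z_1$, so $z_2=c$ and there is no loss.
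\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:sp} and~\ref{lem:additive}, the mechanism is strategyproof and has social cost at most $\OPT+1$. This is at most $\frac43\cdot\OPT$ when $\OPT\ge3$.

Suppose that $\OPT\le2$; we show that the outcome is optimal. Since $n\ge4$, equality holds throughout~\eqref{eq:opt}, so $n_1+n_2=n=4$. By Lemma~\ref{lem:additive} we may assume that $n_2$ is odd, and then $N_1$ and $N_2$ split the agents into a triple and a singleton. The triple has total distance $2$ from its median, so it occupies consecutive nodes and is $\{1,2,3\}$ or $\{2,3,4\}$. The medians of the two sets are thus $x_2$ and $x_4$, or $x_3$ and $x_1$. In both cases $t$ lies between them. As $z_1$ is the median of $N_1$, Lemma~\ref{lem:additive} shows that the outcome is optimal.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
Assigning a median node to one facility and a median edge to the other gives the $4/3$ bound for all $n\ge4$ with one rule. The hypothesis $n\ge4$ is needed for this rule: on the three-node line with $N_1=\{1\}$ and $N_2=\{1,2,3\}$, it has cost $3$ against an optimum of $2$. As in \citet{KV26}, the three-agent case is covered by the mechanism of \citet{KVZ23}.

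The proofs of Lemmas~\ref{lem:sp} and~\ref{lem:additive} also apply when approval sets may be empty, since an agent who approves nothing always has cost zero. Strategyproofness and the bound $\OPT+1$ therefore hold in the original model of \citet{SV16} as well. It would be interesting to know whether letting one facility react to the other in a similar way helps on general graphs.

\paragraph{LLM Usage Disclosure.}
The mechanism, the proofs and the text of this paper were produced by Claude, an AI model.

\end{document}
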